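# Zero-free sectors for minors of every order of the Stirling–Whitney–Riordan triangle and its Hankel matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that the Stirling–Whitney–Riordan polynomials are real-rooted and that their Turán determinants are weakly Hurwitz stable. We show that these are the cases $m=1,2$ of one theorem: the Hankel determinants of order $m$ have no zeros in a sector of half-angle $\pi/m$. The same holds for the solid minors of the triangle itself. The angle is optimal for every admissible choice of parameters. We then show that all nontrivial minors of order $m$ of both matrices, with arbitrary rows and columns, have a common zero-free sector that depends only on $m$.

## 1. Introduction

Zhu [13] studied the triangle defined by $T_{0,0}=1$, $T_{n,k}=0$ unless $0\le k\le n$, and
$$
\begin{aligned}
T_{n,k}={}&(b_1k+b_2)T_{n-1,k-1}+[(2\lambda b_1+a_1)k+a_2+\lambda(b_1+b_2)]T_{n-1,k}\\
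&+\lambda(a_1+\lambda b_1)(k+1)T_{n-1,k+1},
\end{aligned}
$$
with row polynomials $T_n(q)=\sum_kT_{n,k}q^k$. Put
$$
b=b_1+b_2,\qquad A(p)=p(a_1+b_1p),\qquad \mathcal D=A(p)\frac{d}{dp}+a_2+bp,\qquad P_n=\mathcal D^n1 .
$$
The recurrence is equivalent to
$$
T_n(q)=P_n(q+\lambda),\qquad T_{n,k}=P_n^{(k)}(\lambda)/k!. \tag{1}
$$
We allow $q$ and $\lambda$ to be complex. Throughout, $a_1,a_2,b_1,b_2\ge0$ and
$$
a_1>0,\qquad b>0,\qquad a_2b_1\le a_1b. \tag{H}
$$
Zhu's hypothesis $a_2b_1<a_1b$ implies (H).

Let $I=[-a_1/b_1,0]$, read as $(-\infty,0]$ if $b_1=0$. Let $\omega(p)$ be the angle under which $I$ is seen from $p$, with $\omega=\pi$ on $I$. We also use
$$
z=\frac{p}{a_1+b_1p},\qquad E_n(z)=(1-b_1z)^nP_n\!\left(\frac{a_1z}{1-b_1z}\right).
$$
For $p\notin I$ we have $\omega(p)=|\arg z|\le|\arg p|$. Corresponding minors of the Hankel matrices $[P_{i+j}(p)]$ and $[E_{i+j}(z)]$ differ by a power of $1-b_1z$.

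The $P_n$ include the Bell, Dowling and geometric polynomials. For $(a_1,a_2,b_1,b_2)=(r,1,1,0)$ the $E_n$ are the $r$-colored Eulerian polynomials, of types A and B when $r=1,2$.

### Previous results

Zhu [13, Theorem 3.2] proved that $T_n$ is real-rooted and that $T_{n+1}T_{n-1}-T_n^2$ has no zeros in the open right half-plane when $\lambda\ge0$. For the Bell polynomials, the second statement goes back to Fisk [4] and Chasse, Grabarek and Visontai [2]. It has since been extended in three ways.

- Ding and Zhu [3] treated more general differential recurrences.
- Gao and Liu [5], extending work of Liu and Yan, proved stability of $\prod f_{\mu_i}-\prod f_{\nu_i}$ for partitions comparable in dominance order. This covers all $2\times2$ Hankel minors for a class containing the Bell and Eulerian polynomials.
- Shi [12] proved stability of the extended Turán expressions $\sum_j(-1)^j\binom{2r}{j}T_{n+j}T_{n+2r-j}$. For $b_1>0$, his proof confines the zeros in $p$ to the disc with diameter $I$.

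These results do not cover determinants of order $m\ge3$, an extension suggested in [2] and explored experimentally in [4, §21.11].

For such determinants, the known results concern positivity. All minors of $[T_{n,k}]$ and of $[T_{i+j}(q)]$ have nonnegative coefficients [13, Theorems 2.1 and 5.4]. For a nonzero minor of degree $d$, this gives a zero-free sector of half-angle $\pi/d$. For Wronskians of totally nonnegative spaces of polynomials of degree at most $n$, Karp [11] obtains $\pi/n$. Both sectors shrink to a ray as the indices grow.

### New results

A minor is *solid* if its rows are consecutive and its columns are consecutive.

**Theorem 1 (solid minors).** Assume (H), and let $m\ge1$ and $n\ge0$.

**(a)** $\det[E_{n+i+j}(z)]_{i,j=0}^{m-1}\ne0$ whenever $|\arg z|<\pi/m$. Hence
$$
\det[T_{n+i+j}(q)]_{i,j=0}^{m-1}\neq0\qquad\text{whenever }\omega(q+\lambda)<\pi/m .
$$

**(b)** For $0\le k\le n$, we have $\det[T_{n+i,k+j}]_{i,j=0}^{m-1}\ne0$ whenever $\omega(\lambda)<\pi/m$.

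**(c)** Fix any parameters satisfying (H) and any $m\ge2$. For large $n$, the determinants $\det[P_{n+i+j}(p)]$ and $\det[P_{n+i}^{(j)}(p)]$ of order $m$ have a common zero $p_n\ne0$ such that $\omega(p_n)$ and $\arg p_n$ tend to $\pi/m$. So the constant in (a) and (b) is optimal.

For $m=1,2$, part (a) recovers Zhu's real-rootedness and stability. By (c), Hurwitz stability at $\lambda=0$ fails for every $m\ge3$ and all large $n$.

The *normalized minor* of a square submatrix is its determinant divided by the product of its diagonal entries.

**Theorem 2 (all minors).** Assume (H), and put $c_m=(20m)^{-m^2}$.

**(a)** Every minor of order $m$ of $[T_{i+j}(q)]$ is nonzero when $\omega(q+\lambda)<c_m$. More precisely, every normalized minor $N(z)$ of order $m$ of $[E_{i+j}(z)]$ satisfies, for $|\arg z|<c_m$,
$$
N(z)=N(|z|)\,e^{\eta},\qquad N(|z|)>0,\qquad |\eta|\le |\arg z|/c_m .
$$

**(b)** Every minor of order $m$ of $[T_{n,k}]$, as a polynomial in $\lambda$, either vanishes identically or has no zeros in $|\arg\lambda|<c_m$.

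The constant $c_m$ is not sharp. What matters is that it is independent of the rows, the columns and the parameters. As an application we obtain a central limit theorem for the coefficients of arbitrary Hankel minors (Corollary 9).

## 2. An angle inequality

Zeros are counted with multiplicity unless stated otherwise. For a closed bounded interval or half-line $J$, put $\omega_J=\pi$ on $J$ and
$$
\omega_J(w)=\int_J\frac{|\operatorname{Im}w|}{|x-w|^2}\,dx\qquad(w\notin J).
$$
This is the angle under which $J$ is seen from $w$. For $J=(-\infty,0]$ it equals $|\arg w|$.

Call an $m$-dimensional space $U$ of real polynomials *admissible on $J$* if each nonzero member has at most $m-1$ zeros in $\mathbb C\setminus J$. Write $U_{\mathbb C}=U+iU$, and let $W(U)$ be the Wronskian of a basis.

The next proof adapts the variation-of-argument method used by Baratchart, Küstner and Totik [1] for non-Hermitian orthogonal polynomials.

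**Lemma 3.** Let $U$ be admissible on $J$, of dimension $m$. Every nonzero $f\in U_{\mathbb C}$ satisfies
$$
\sum_{f(w)=0}\bigl(\pi-\omega_J(w)\bigr)\le(m-1)\pi. \tag{2}
$$
In particular, $f$ has at most $m-1$ zeros in the region $\omega_J<\pi/m$, and $W(U)$ has no zeros there.

*Proof.* Write $f=gh$, where $g$ is real with all its zeros in $J$, and $h$ has no zeros in $J$. On $J$ write $h=|h|e^{i\theta}$ with $\theta$ smooth.

For $\psi\in[0,\pi)$ let $h_\psi=\operatorname{Im}(e^{-i\psi}h)$, taken coefficientwise. Then $gh_\psi\in U$. For all but one $\psi$ we have $\deg h_\psi=\deg h$, so $h_\psi=|h|\sin(\theta-\psi)$ has at least $\deg h-(m-1)$ zeros in $J$.

Since $\theta'$ is rational, $\theta$ has finitely many critical values. So these zeros are simple for all but finitely many $\psi$. Integrating over $\psi$ gives
$$
\pi(\deg h-m+1)\le\int_0^\pi\#\{x\in J:\theta(x)\equiv\psi \bmod \pi\}\,d\psi=\int_J|\theta'|\,dx\le\sum_{h(w)=0}\omega_J(w).
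$$
The last step uses $\theta'(x)=\sum_{h(w)=0}\operatorname{Im}\frac1{x-w}$. The zeros of $g$ contribute nothing to (2), so (2) follows.

Any $m$ zeros with $\omega_J<\pi/m$ would contribute more than $(m-1)\pi$ to (2), and all terms of (2) are nonnegative. Finally, $W(U)(w)=0$ exactly when some nonzero $f\in U_{\mathbb C}$ vanishes to order at least $m$ at $w$. ∎

Let $(Q_n)_{n\ge0}$ be real polynomials with $\deg Q_n=n$ and positive leading coefficients. Call the sequence *oscillating on $J$* if, for every $n$, each nonzero real linear combination of $Q_n,Q_{n+1},\dots$ has at least $n$ zeros in $J$.

**Lemma 4.** Let $(Q_n)$ be oscillating on $J$.

1. The span of $Q_n,\dots,Q_{n+m-1}$ is admissible on $J$, and $W(Q_n,\dots,Q_{n+m-1})$ has positive leading coefficient.
2. For each $k$, the sequence $(Q_{n+k}^{(k)})_{n\ge0}$ is oscillating on $J$.
3. $Q_n(x)/Q_{n+1}(x)=\sum_i t_i/(x-x_i)$ with $t_i>0$ and $x_i\in J$.

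*Proof.* Admissibility follows by comparing degrees. The leading coefficient of the Wronskian is a positive multiple of the Vandermonde determinant of the degrees. Part 2 is Rolle's theorem.

For part 3, all zeros of $Q_{n+1}$ lie in $J$. For real $c$, the real polynomial $Q_n-cQ_{n+1}$ has at most one zero outside $J$, so it has no nonreal zeros. Thus $Q_n/Q_{n+1}$ is never real in the upper half-plane. Its behaviour at infinity shows that its imaginary part is negative there. Hence its poles are simple, with positive residues. ∎

**Lemma 5.** Under (H), the sequence $(P_n)$ is oscillating on $I$.

*Proof.* The polynomial $P_n$ has degree $n$ and leading coefficient $\prod_{j=0}^{n-1}(b+jb_1)>0$. Put $\alpha=a_2/a_1$ and
$$
v(p)=\begin{cases}|p|^\alpha(a_1+b_1p)^{b/b_1-\alpha},&b_1>0,\\ |p|^\alpha e^{bp/a_1},&b_1=0.\end{cases}
$$
In the interior of $I$ we have $\mathcal Df=A\,(vf)'/v$.

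For a polynomial $f$, the product $vf$ tends to $0$ at both ends of $I$, with two possible exceptions: the endpoint $0$ if $a_2=0$, and the endpoint $-a_1/b_1$ if $a_2b_1=a_1b$. At most one endpoint is exceptional, because $a_1b>0$. At an exceptional endpoint both coefficients of $\mathcal D$ vanish, so $\mathcal Df$ vanishes there.

Let $I_0$ be the interior of $I$ together with the exceptional endpoint, if there is one. Suppose that a real $f\ne0$ has $r$ distinct zeros in $I_0$. If no endpoint is exceptional, Rolle's theorem gives $r+1$ distinct interior zeros of $\mathcal Df$. Otherwise it gives $r$, and the exceptional endpoint supplies one more.

Hence $\mathcal D^nf$ has at least $n$ zeros in $I$. Since $\operatorname{span}\{P_j:j\ge n\}=\mathcal D^n\mathbb R[p]$, the lemma follows. ∎

## 3. Proof of Theorem 1

**Part (b).** By (1), the determinant is a positive multiple of $W(P_n^{(k)},\dots,P_{n+m-1}^{(k)})(\lambda)$. Apply Lemmas 5, 4 and 3.

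**Part (a).** The operator $\mathcal D^j$ equals $A^j(d/dp)^j$ plus terms of lower order. Column operations therefore give
$$
\det[P_{n+i+j}]=\det[\mathcal D^jP_{n+i}]=A^{\binom m2}\,W(P_n,\dots,P_{n+m-1}). \tag{3}
$$
Put
$$
F_i(z)=(1-b_1z)^{n+m-1}P_{n+i}(p)=(1-b_1z)^{m-1-i}E_{n+i}(z),\qquad 0\le i<m.
$$
We have $A\,d/dp=a_1z\,d/dz$, and multiplying $m$ functions by $g$ multiplies their Wronskian by $g^m$. So the same column operations in the variable $z$ give
$$
\det[E_{n+i+j}(z)]=(a_1z)^{\binom m2}\,W(F_0,\dots,F_{m-1})(z). \tag{4}
$$

We claim that the span of the $F_i$ is admissible on $(-\infty,0]$. By Lemma 5, a nonzero member has the form
$$
(1-b_1z)^{m-1}f(p)\prod_{j=1}^n(1-b_1z)(p+s_j),\qquad -s_j\in I,\quad \deg f\le m-1 .
$$
Each factor
$$
(1-b_1z)(p+s)=s+(a_1-b_1s)z \tag{5}
$$
is nonzero and has nonnegative coefficients, so it has no zero outside $(-\infty,0]$. The remaining factor is a nonzero polynomial in $z$ of degree at most $m-1$. This proves the claim, and Lemma 3 proves (a).

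**Part (c).** Let $G(z)=(1-b_1z)^{-b/b_1}$, read as $e^{bz}$ if $b_1=0$. Then $G=\sum_{x\ge0}g_xz^x$ with all $g_x>0$, and
$$
G\,\mathcal Df=\Bigl(a_2+a_1z\frac d{dz}\Bigr)(Gf).
$$
With $\nu_x=a_2+a_1x$, it follows that $GP_n=\sum_x g_x\nu_x^nz^x$ for $b_1|z|<1$. The Cauchy–Binet formula gives the absolutely convergent expansion
$$
G^m\det[P_{n+i+j}]=\sum_X C_X\prod_{x\in X}\nu_x^nz^x,\qquad C_X=\prod_{x\in X}g_x\prod_{\substack{x<y\\x,y\in X}}(\nu_y-\nu_x)^2>0, \tag{6}
$$
where $X$ runs over the $m$-element sets of nonnegative integers.

Put $\rho=(\nu_{m+1}/\nu_1)^{1/m}>1$ and $\gamma_x=\nu_x\rho^{-x}$. The sequence $\gamma_x$ is strictly log-concave and $\gamma_1=\gamma_{m+1}$. Hence $\gamma_x>\gamma_1$ for $2\le x\le m$, while $\gamma_x<\gamma_1$ for $x=0$ and for $x>m+1$. So $\gamma_X=\prod_{x\in X}\gamma_x$ attains its maximum $\Gamma$ at exactly two sets,
$$
X_1=\{1,\dots,m\},\qquad X_2=\{2,\dots,m+1\}.
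$$

Substitute $z=\zeta\rho^{-n}$ in (6) and divide by $\Gamma^n$. As $n\to\infty$,
$$
\sum_XC_X(\gamma_X/\Gamma)^n\,\zeta^{\sum_{x\in X}x}\ \longrightarrow\ \zeta^{m(m+1)/2}\bigl(C_{X_1}+C_{X_2}\zeta^m\bigr).
$$
The convergence is uniform on each disc $|\zeta|\le R$. Indeed, choose $n_0$ with $b_1R\rho^{-n_0}<1$. For $n\ge n_0$ the series is dominated termwise by the convergent series with $n=n_0$ and $\zeta=R$.

The limit has a nonzero root of argument $\pi/m$. By Hurwitz's theorem, (6) has zeros $z_n\ne0$ with $z_n\to0$ and $\arg z_n\to\pi/m$. The corresponding points $p_n\sim a_1z_n$ have the required arguments. By (3), they are also zeros of the Wronskian. ∎

## 4. Normalized solid minors vary slowly

Fix $m$. For a function $h$ analytic and zero-free on the sector $|\arg z|\le\pi/(2m)$, $z\neq0$, let $\|h\|$ be the supremum of $|zh'(z)/h(z)|$ on that sector. Then $\|h_1h_2^{\pm1}\|\le\|h_1\|+\|h_2\|$. Integrating along a circular arc gives
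$$
h(z)=h(|z|)e^\eta,\qquad|\eta|\le\|h\|\,|\arg z|. \tag{7}
$$

If $t_i>0$, and $s_i,s_i'\ge0$ are not both zero, then
$$
\Bigl\|\sum_i\frac{t_i}{s_i+s_i'z}\Bigr\|\le2. \tag{8}
$$
Indeed, each summand $u_i$ satisfies $|zu_i'|\le|u_i|$. The arguments of the summands lie in an interval of length at most $\pi/2$, so $|\sum u_i|\ge\cos(\pi/4)\sum|u_i|$.

We need the classical second-coefficient bound for multivalent functions [8, Chapter 5]:

> If $f(\zeta)=\zeta^d+\gamma\zeta^{d+1}+\cdots$ is analytic in the unit disc and takes no value more than $d$ times, then $|\gamma|\le2d$.

**Lemma 6.** Let $U$ be admissible on $(-\infty,0]$, of dimension $k\le m$. Let $g\in U$ have no zeros outside $(-\infty,0]$. Then
$$
\bigl\|z^{\binom k2}W(U)/g^k\bigr\|\le2k^3 .
$$

*Proof.* The case $k=1$ is trivial, so let $k\ge2$. On the strip $|\operatorname{Im}t|<\pi/k$, consider the space
$$
V=\{f(e^t)/g(e^t):f\in U_{\mathbb C}\}.
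$$
Its Wronskian $w(t)$ is, up to a constant, the function in the statement at $z=e^t$. By Lemma 3, each nonzero member of $V$ has at most $k-1$ zeros. Since $V$ contains the constants, each nonconstant member takes no value more than $k-1$ times.

Fix $t_0$ with $|\operatorname{Im}t_0|\le\pi/(2k)$, and put $s=t-t_0$. Since $w(t_0)\ne0$, there is a basis $u_i=s^i+O(s^k)$, $0\le i<k$, of $V$. Write $u_{k-1}=s^{k-1}+\gamma s^k+\cdots$. Differentiating the Wronskian of this basis gives $w'(t_0)/w(t_0)=k\gamma$.

The coefficient bound on the disc $|s|<\pi/(2k)$ gives $|\gamma|\le4k(k-1)/\pi$. Thus $|w'(t_0)/w(t_0)|\le2k^3$. ∎

**Lemma 7.** Let $K(z)$ be either

- the matrix $[E_{i+j}(z)]_{i,j\ge0}$, or
- the matrix $[Q_n^{(j)}(z)]_{n\ge d,\ 0\le j\le d}$, where $(Q_n)$ is oscillating on $(-\infty,0]$ and $d\ge0$.

Then every solid minor of $K(z)$ is positive for $z>0$. Every normalized solid minor $N$ of order $k\le m$ satisfies $\|N\|\le4m^3$.

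*Proof.* The solid minors have no zeros on $(0,\infty)$, by Theorem 1(a) in the first case and by Lemmas 3 and 4 in the second. By Lemma 4(1) and (3), they are positive at points corresponding to large $p>0$ in the first case, and for large $z>0$ in the second. Hence they are positive on $(0,\infty)$.

In the first case, use (4) and apply Lemma 6 with $g=F_{k-1}=E_{n+k-1}$. Lemma 4(3), (5) and (8) give $\|E_r/E_{r+1}\|\le2$ for all $r$. The diagonal entries are $E_{n+2i}$ for $0\le i<k$, so
$$
\|N\|\le2k^3+2k(k-1)\le4m^3 .
$$

In the second case the minor is $W(Q_n^{(j)},\dots,Q_{n+k-1}^{(j)})$. Apply Lemma 6 with $g=Q_n^{(j)}$. The quotient $Q_{n+i}^{(j+i)}/g$ is a product of $i$ ratios of consecutive terms of an oscillating sequence and $i$ ratios $f'/f$, where $f$ is nonconstant with zeros in $(-\infty,0]$. Each factor has norm at most $2$ by (8). Therefore
$$
\|N\|\le2k^3+\tbinom k2+\sum_{i=0}^{k-1}4i\le4m^3 .\qquad∎
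$$

## 5. A complex form of Fekete's criterion

Fekete's criterion states that if all solid minors of order at most $m$ of a real matrix are positive, then so are all its minors of order at most $m$ [9, Chapter 2]. We prove a perturbative version whose constants do not depend on the size of the matrix.

Let $K$ be such a real matrix. Let $\widetilde K$ be a complex matrix of the same shape with nonzero entries. These entries need not be close to those of $K$. Say that a minor is *$\delta$-close* if its normalized values in the two matrices satisfy $\widetilde N=Ne^\eta$ with $|\eta|\le\delta$. Such a minor of $\widetilde K$ is nonzero.

**Lemma 8.** Put $B=(20m)^{m(m-1)}$. If $B\delta\le1$ and all solid minors of order at most $m$ are $\delta$-close, then all minors of order at most $m$ are $B\delta$-close.

*Proof.* Say that an increasing list of columns has *tail $l$* if its last $l$ entries are consecutive. We prove the following step.

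> **Step.** Let $1\le l<k\le m$ and $20m\delta\le1$, and fix rows $\mathbf i=(i_1<\dots<i_k)$. Suppose that all minors of order less than $k$ are $\delta$-close, and so are all minors with rows $\mathbf i$ and tail $l+1$. Then all minors with rows $\mathbf i$ and tail $l$ are $20m\delta$-close.

The Step implies the lemma. Normalized minors of order $0$ or $1$ equal $1$. For $k=2,\dots,m$ in turn, apply the Step with $l=k-1,\dots,1$ to all sets of $k$ consecutive rows. This handles consecutive rows and arbitrary columns. Then apply it $k-1$ times to the transposed matrices, which handles all minors of order $k$. There are $\sum_{k=2}^m2(k-1)=m(m-1)$ rounds, and each multiplies the bound by $20m$. The smallness condition holds in every round because $B\delta\le1$.

*Setting up the Step.* Let $s=k-l$, and consider the columns
$$
\mathbf j=(\mathbf j_0,\ x_0,\ j,\ j+1,\dots,j+l-1),
$$
where $\mathbf j_0$ has $s-1$ entries. Let $y(x)$ be the determinant of $K[\mathbf i,\mathbf j]$ with column $x_0$ replaced by column $x$.

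The row vector $y$ vanishes on $\mathbf j_0$ and on $j,\dots,j+l-1$. It is a linear combination of the rows $i_1,\dots,i_k$ of $K$. The coefficient of row $i_s$ is
$$
c=\det K[\mathbf i\setminus i_s,\ \mathbf j\setminus x_0].
$$

Let $0\le r\le l$ and $x_0\le x\le j$, excluding the pair $(r,x)=(l,j)$. Let $M_r(x)$ be the minor with rows $i_1,\dots,i_{s+r}$ and columns $(\mathbf j_0,x,x+1,\dots,x+r)$. Let $Y_r(x)$ be the same determinant with row $i_s$ replaced by $y$. Put
$$
R_r(x)=\frac{Y_r(x)}{c\,M_r(x)}.
$$
The properties of $y$ give
$$
R_l(x)=1,\qquad R_r(j)=0\quad(r<l), \tag{9}
$$
$$
R_0(x_0)=\frac{\det K[\mathbf i,\mathbf j]\ \det K[(i_1,\dots,i_{s-1}),\mathbf j_0]}{c\,M_0(x_0)}. \tag{10}
$$

*An averaging recurrence.* Let $r<l$ and $x<j$. Let $C(x)$ be the minor with rows $\{i_1,\dots,i_{s+r+1}\}\setminus\{i_s\}$ and columns $(\mathbf j_0,x,\dots,x+r)$. Let $Z$ be the minor with rows $\{i_1,\dots,i_{s+r}\}\setminus\{i_s\}$ and columns $(\mathbf j_0,x+1,\dots,x+r)$.

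The Desnanot–Jacobi identity, applied to the rows and columns in positions $s$ and $s+r+1$, gives
$$
\begin{aligned}
M_{r+1}(x)Z&=M_r(x)C(x+1)-M_r(x+1)C(x),\\
Y_{r+1}(x)Z&=Y_r(x)C(x+1)-Y_r(x+1)C(x).
\end{aligned}
$$
Consequently
$$
R_r(x)=w\,R_{r+1}(x)+(1-w)\,R_r(x+1), \tag{11}
$$
where
$$
w=\frac{M_{r+1}(x)Z}{M_r(x)C(x+1)},\qquad 1-w=\frac{M_r(x+1)C(x)}{M_r(x)C(x+1)} .
$$
By Fekete's criterion, $0<w<1$.

We claim that
$$
0\le R_r(x+1)\le R_r(x)\le R_{r+1}(x)\qquad(r<l,\ x<j). \tag{12}
$$
Use downward induction on $r$ and, for fixed $r$, on $x$. By (11) it suffices to show $0\le R_r(x+1)\le R_{r+1}(x)$. For $x=j-1$ this holds because $R_r(j)=0$ and $R_{r+1}\ge0$. For smaller $x$, the induction hypotheses give $0\le R_r(x+1)\le R_{r+1}(x+1)\le R_{r+1}(x)$.

*The perturbation.* Denote the corresponding quantities for $\widetilde K$ by tildes. All denominators are nonzero by the hypothesis of the Step, so (9)–(11) hold for them too.

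The four minors defining $w$ are principal minors of one square matrix, and their diagonal products cancel in $w$. Each of them is $\delta$-close. Hence $\widetilde w=we^\eta$ with $|\eta|\le4\delta\le1/10$, and so
$$
|\widetilde w-w|\le\varepsilon w,\qquad\varepsilon=5\delta .
$$

Put $\kappa_r=2(l-r)\varepsilon\le1/2$ and $e_r=\widetilde R_r-R_r$. We show by the same double induction that
$$
|e_r(x)|\le\kappa_rR_r(x). \tag{13}
$$
The boundary cases follow from (9). By (11),
$$
e_r(x)=\widetilde w\,e_{r+1}(x)+(1-\widetilde w)\,e_r(x+1)+(\widetilde w-w)\bigl(R_{r+1}(x)-R_r(x+1)\bigr).
$$
We have $|\widetilde w|\le(1+\varepsilon)w$ and $|1-\widetilde w|\le1-w+\varepsilon w$. Together with (12), this gives
$$
|e_r(x)|\le\bigl[\kappa_{r+1}+\varepsilon(\kappa_{r+1}+\kappa_r+1)\bigr]\,wR_{r+1}(x)+\kappa_r(1-w)R_r(x+1).
$$
The bracket is at most $\kappa_{r+1}+2\varepsilon=\kappa_r$. By (11), this proves (13).

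By (10), $R_0(x_0)>0$. Since $\kappa_0\le1/2$, (13) gives $\widetilde R_0(x_0)=R_0(x_0)e^\eta$ with
$$
|\eta|\le2\kappa_0\le20(m-1)\delta .
$$
The diagonal products also cancel in (10), and the three minors there other than $\det K[\mathbf i,\mathbf j]$ have order less than $k$. So the minor $(\mathbf i,\mathbf j)$ is $(20(m-1)+3)\delta$-close. This proves the Step. ∎

## 6. Proof of Theorem 2

Let $K(z)$ be either matrix in Lemma 7, and let $|\arg z|<c_m$. Compare $\widetilde K=K(z)$ with the real matrix $K(|z|)$. By Lemma 7 and (7), all solid minors of order at most $m$ are $\delta$-close, with $\delta=4m^3|\arg z|$. Since $4m^3\le(20m)^m$,
$$
B\delta\le|\arg z|/c_m<1 .
$$
By Lemma 8, all minors of order $m$ are $(|\arg z|/c_m)$-close, and in particular nonzero. For the first matrix, this is part (a).

For (b) we must remove the zero entries of the triangle. Fix rows $n_1<\dots<n_m$ and columns $k_1<\dots<k_m$. Choose $d\ge k_m$ and $L>0$, and put
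$$
Q_n(z)=(1+z/L)^n\quad(0\le n\le d),\qquad Q_{d+n}(z)=(1+z/L)^dP_n(z)\quad(n\ge0).
$$
This sequence is oscillating on $(-\infty,0]$. For $n\le d$, every combination of $Q_n,Q_{n+1},\dots$ is divisible by $(1+z/L)^n$. For $n>d$, Lemma 5 supplies $n-d$ zeros in addition to the $d$ zeros at $-L$.

Therefore $\det[Q_{d+n_i}^{(k_j)}(z)]$ has no zeros in $|\arg z|<c_m$. As $L\to\infty$, it converges locally uniformly to $\det[P_{n_i}^{(k_j)}(z)]$. By Hurwitz's theorem, the limit is identically zero or zero-free in the sector. By (1), this is part (b). ∎

## 7. An application and remarks

**Corollary 9.** Assume (H) and $\lambda\ge0$. Let $\Delta(q)$ be any minor of order $m$ of $[T_{i+j}(q)]$, and let $\Pi(q)$ be the product of its diagonal entries. Let $X$ and $X'$ have probability generating functions $\Delta(q)/\Delta(1)$ and $\Pi(q)/\Pi(1)$. Then
$$
\mathbb EX=\mathbb EX'+O_m(1),\qquad \operatorname{Var}X=\operatorname{Var}X'+O_m(1).
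$$
Along any sequence of minors of order $m$ with $\operatorname{Var}X'\to\infty$, the variable $X$ is asymptotically normal.

*Proof.* The coefficients of $\Delta$ are nonnegative by [13, Theorem 5.4]. Since $\omega(q+\lambda)\le|\arg q|$, Theorem 2(a) shows that
$$
\ell(t)=\log\bigl(\Delta(e^t)/\Pi(e^t)\bigr)
$$
is analytic in $|\operatorname{Im}t|<c_m$, with $|\operatorname{Im}\ell|\le1$. The Borel–Carathéodory inequality gives $\ell(t)-\ell(0)=O_m(|t|)$ for $|t|\le c_m/2$. Hence $\ell'(0)$ and $\ell''(0)$ are $O_m(1)$. Now
$$
\mathbb Ee^{tX}=e^{\ell(t)-\ell(0)}\,\mathbb Ee^{tX'},
$$
which gives the estimates for the mean and variance.

The polynomial $\Pi$ has only nonpositive zeros. As in Harper [7], $X'$ is therefore a sum of independent Bernoulli variables, and it is asymptotically normal when its variance tends to infinity. Taking $t=iu/\sqrt{\operatorname{Var}X'}$ transfers this limit to $X$. ∎

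**The hypothesis is necessary.** If $a_1,b>0$ and $a_2b_1>a_1b$, then $P_1$ vanishes at $-a_2/b$, where $\omega=0$. So Theorems 1 and 2(a) fail already for $m=1$.

**Nontrivial minors.** In Theorem 2(b), the minor is not identically zero exactly when $k_i\le n_i$ for all $i$. In that case its leading coefficient is a positive multiple of $\det\bigl[\binom{n_i}{k_j}\bigr]$, which is positive [6]. Otherwise it vanishes by triangularity.

**Orthogonal polynomials.** The proofs of Theorems 1(b) and 2(b) use only the oscillation property. Orthogonal polynomials for a positive measure on $J$ have this property. So the Wronskian of $m$ consecutive orthogonal polynomials has no zeros where $\omega_J<\pi/m$. If $J\subseteq(-\infty,0]$, the Wronskian of any $m$ of them has no zeros in $|\arg z|<c_m$. This complements the study of the real zeros by Karlin and Szegő [10].

**Open question.** Theorem 1(c) shows that the best constant in Theorem 2 is at most $\pi/m$. We do not know whether it equals $\pi/m$.
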